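# A short proof for point location in incremental planar subdivisions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Oh (2018) showed that a possibly disconnected planar subdivision can be maintained under insertions with O(log² n) query time, O(log n log log n) amortized update time and O(n log n) space. We give a short proof of this theorem. It also lowers the space to O(n) and, when each vertex insertion names the edge it subdivides, the update time to O(log n).

## 1. Introduction

Let G be a straight-line plane graph, initially empty and not necessarily connected. Edges are open segments, and n is the current number of edges. There are two updates:

- Insert an edge that meets no edge or vertex. Each endpoint is an existing vertex or lies in a face.
- Insert a vertex, either in a face or on an edge.

Faces have distinct names. A query gives a point q in some face and asks for the name of that face.

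### Previous results

When G is connected, the problem reduces to *vertical ray shooting*, that is, to finding the first edge above q. Cheng and Janardan [8] solved this with O(n) space, O(log² n) query time and O(log n) update time. Faster queries were obtained in [1, 2, 6, 10].

When G is disconnected, the first edge above q may belong to a hole, and one insertion can move many holes to a new face. For this case Oh and Ahn [12] obtained O(log n (log log n)²) query time and O(√n log n (log log n)^{3/2}) amortized update time, allowing deletions too. For insertions only, Oh [11] obtained O(log² n) query time, O(log n log log n) amortized update time and O(n log n) space on a pointer machine. I know of no other proof of that theorem and of no improvement to it.

### What is new

**Theorem 1.** *There is a deterministic pointer-machine structure for point location in incremental, possibly disconnected, planar subdivisions with O(n) space and O(log² n) worst-case query time. Its amortized update time is O(log n) if each vertex insertion names the edge it subdivides, if any. It is O(log n log log n) if only the coordinates of the vertex are given.*

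Under either convention this implies Oh's theorem.

We keep Oh's plan. A face is named by its outer boundary, and newly enclosed regions are cut into trapezoids. A query first finds the lowest trapezoid containing q and then shoots a ray. Two new observations replace the two large data structures of [11].

1. **No ray-shooting structures need to be merged.** Oh shoots the ray within a connected component, and components merge. We shoot it within a *family* of outer boundaries. Families grow but never merge (Section 3).
2. **Nested trapezoids have small samples.** For nested trapezoids crossing a common line, outerplanarity gives a sample of about a quarter of them from which a search can be finished in constant time. A binary counter of sorted lists then suffices (Section 4).

The proof needs none of the backbone trees, trees of large fan-out, priority search trees, dynamic fractional cascading, stabbing-min structures or linear-time triangulation used in [11].

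Section 4 combines the logarithmic method [4] with static fractional cascading [7], as the lookahead array of Bender et al. [3] does for numbers. Representing a block of segments by its longest member, and using a weight-balanced interval tree, are familiar from ray shooting [1, 8].

## 2. Preliminaries

Arithmetic and comparisons on coordinates take constant time. By the usual symbolic shear [9, §6.3], distinct vertices and query points have distinct x-coordinates. An isolated vertex separates nothing, so we ignore it until it receives an edge. An *input segment* is an edge as originally inserted, before any subdivision. Input segments are open and pairwise disjoint.

The O(log n) bound uses three textbook tools.

- **Balanced trees** support searching, insertion, splitting and concatenation in logarithmic time, while maintaining subtree sums.
- **Plane sweep** computes the vertical decomposition of a plane graph with k edges into O(k) trapezoids in O(k log k) time [9].
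- **Weight-balanced trees** [5, 13]. Under N leaf insertions, a binary search tree can be kept at height O(log N) by rotations, in O(N log N) total time. The sizes of the rotated subtrees sum to O(N log N).

A *trapezoid* τ consists of a bounded open interval X(τ) and two open segments whose x-projection is X(τ). These are its *sides*, the *bottom* and the *top*, and the bottom is nowhere above the top. The sides may coincide, so a segment is a flat trapezoid. For x ∈ X(τ), the *section* of τ at x is the interval (height of the bottom, height of the top].

A set of trapezoids is *laminar* if:

- **(L1)** any two sides are disjoint or collinear, and no point lies on more than two sides;
- **(L2)** any two sections at the same x are nested or disjoint.

For a point q, call τ *live* if x(q) ∈ X(τ). A side of a live trapezoid is *above* q if its height at x(q) is at least y(q), and *below* q otherwise. The trapezoid *contains* q if its top is above q and its bottom is below q.

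The following is proved in Sections 4 and 5.

**Proposition 2.** *A growing laminar set of N trapezoids can be stored in O(N) space with O(log N) amortized insertion time. Given q, one can find in O(log² N) worst-case time the lowest side above q and the lowest top of a trapezoid containing q, whenever these exist.*

## 3. Proof of Theorem 1 from Proposition 2

### 3.1 Boundary walks

We recall the standard description of faces by boundary cycles [9, Ch. 2]. Each edge has two oppositely directed *darts*. Following each dart by the next one around the face on its left partitions the darts into closed *walks*.

The walks of a component K correspond one-to-one to the faces of K drawn alone. Write R(W) for the face of K corresponding to W. Call W *outer* if R(W) is bounded, and *inner* otherwise. A walk is outer exactly when its signed area is positive.

A bounded face F of G has exactly one outer walk W, and F ⊆ R(W). The unbounded face has none. Write W(q) for the outer walk of the face containing q.

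Subdividing an edge changes no face. Inserting an edge e into a face F has one of three effects. Here a new endpoint counts as a component with an empty inner walk.

- **Join.** The endpoints lie in different components. Two walks of F merge through e, and the result is outer exactly when one of them was. The face is not split.
- **Split.** The endpoints lie in one component, and e lies in a bounded face of that component. The outer walk of F becomes two outer walks, one for each part of F.
- **Birth.** The endpoints lie in one component, and e lies in its unbounded face. An inner walk of F becomes an inner walk and a *newborn* outer walk. One part of F has the newborn walk as its outer walk. The other part keeps the outer walk of F, if there was one.

### 3.2 Families

Each birth creates a new *family*, consisting of the newborn walk W. The *territory* of the family is R(W), and its *origin* is the component containing W. Both are point sets frozen at the moment of birth. Outer walks produced by a join or a split inherit the family of the outer walk they replace.

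Two facts follow directly from the three cases.

- **(a)** A dart that enters a family stays in it forever, as do its pieces if it is subdivided. The darts of a newborn walk were in no family before.
- **(b)** All walks of a family lie in the component of G that contains its origin.

**Lemma 3.** *At all times:*

1. *The territories of any two families are disjoint or strictly nested.*
2. *A point in the unbounded face lies in no territory. A point q in a bounded face lies in some territory, and the smallest such territory belongs to the family of W(q).*

**Proof.** We begin with an observation.

> (∗) Let P and P′ be bounded faces of disjoint connected plane graphs K and K′, respectively. If K′ meets P, then P′ ⊊ P.

Indeed, K′ ⊆ P by connectivity. The complement of P consists of K and its other faces, so it is connected and unbounded. It avoids K′, so it lies in the unbounded face of K′. Hence P′ ⊆ P ∖ K′.

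We now use induction on the updates. Only a birth changes the territories or the family of any W(q). So consider a birth in which an edge e in a face F is added to a component K₀. It creates a territory P with origin K = K₀ ∪ e.

*Part 1.* Let P′ be an older territory with origin K′. Either K′ ⊆ K₀ or K′ is disjoint from K.

In the first case, P lies in the unbounded face of K₀, and hence in that of K′. So P and P′ are disjoint.

In the second case, (∗) gives strict nesting unless K′ avoids P and K avoids P′. If both avoidances hold and P meets P′, then connectivity gives P ⊆ P′ and P′ ⊆ P. This is impossible, because their boundaries lie in the disjoint sets K and K′.

*Part 2.* If q ∉ P, then neither W(q) nor the set of territories containing q changes. So let q ∈ P. The face of q lies in P and is therefore bounded.

Suppose W(q) is the newborn walk. Then q ∈ F. Any older territory containing q contains all of F, since F is connected and avoids that territory's origin. It therefore contains e, which P does not. By Part 1, P is the smallest territory containing q.

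Otherwise W(q) is the same walk as before the birth. Its component L is not K, because P is the only face of K containing q. Since W(q) bounds a face inside P, it lies in P ∪ K, and so L ⊆ P. By (b) and (∗), the territory of its family lies strictly inside P. This was the smallest territory containing q, and it remains so. ∎

### 3.3 The data structure

**The graph.** We keep balanced trees for:

- the vertices, ordered by x-coordinate;
- the edges around each vertex, ordered by angle;
- the current edges along each input segment;
- the darts of each walk, with sums of the terms of the signed-area formula.

An update takes O(1) operations on these trees, and the signed areas tell us which walks are outer. Each dart in a family points to that family. The name of a bounded face is the root of the tree of its outer walk. The unbounded face has a special name.

**The territories.** We keep one global instance D of Proposition 2. At a birth, we sweep the edges of the newborn walk to obtain the vertical decomposition of its territory. We insert these trapezoids into D, each labelled with the new family.

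**The families.** Each family f has its own instance D_f of Proposition 2. A dart directed leftward has its face below it. When such a dart enters f, we insert its edge into D_f as a flat trapezoid, labelled with its input segment. Later subdivisions of the edge change neither D nor D_f.

**These sets are laminar.** By (a), the segments in D_f are pairwise disjoint, which gives (L1) and (L2) for D_f.

In D, all sides lie on input segments, so any two are disjoint or collinear. Tops lie on leftward darts of newborn walks and bottoms on rightward darts. By (a), no two tops overlap and no two bottoms overlap. This gives (L1). The interior of a section is a connected component of the intersection of a territory with a vertical line, so Lemma 3(1) gives (L2).

### 3.4 Queries

First ask D for the lowest top of a trapezoid containing q. If there is none, q is in the unbounded face by Lemma 3(2).

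Otherwise, the sections containing q are nested in the same order as their territories, and their tops are distinct. The answer therefore comes from the smallest territory containing q. By Lemma 3(2), its label f is the family of W = W(q).

Next ask D_f for the lowest side above q. Let z be the point where the upward ray from q first leaves R(W). It lies on an edge whose leftward dart is in W, so it lies on a segment of D_f. By (b), all segments of D_f lie in the component of W. Since R(W) is a face of that component, the ray meets none of them before z. Thus D_f returns the segment through z.

Finally, search the tree of that input segment for the current edge containing z. Its leftward dart belongs to W, and we climb from this dart to the root of its tree. The query takes O(log² n) time.

### 3.5 Update time and space

The darts that enter a family during an edge insertion are:

- in a birth, the darts of the newborn walk;
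- in a split, the two new darts;
- in a join involving an outer walk, the two new darts and those of the inner walk.

Once the walks are located, these darts can be listed in time proportional to their number.

Only O(n) darts are ever created, and by (a) each enters a family at most once. At that moment we charge it O(log n) time for the sweep and O(1) insertions into D and D_f. All instances together thus receive O(n) trapezoids. The total update time is O(n log n), and the space is O(n).

It remains to treat a vertex given only by its coordinates. Baumgarten, Jung and Mehlhorn [2] support vertical ray shooting among disjoint segments in O(n) space, with O(log n log log n) query time and amortized insertion time. Keep the input segments in their structure, symbolically shortened at both ends. One ray shot from just below the new vertex finds the input segment containing it, if any. The tree of that segment then gives the edge. This is our only use of [2], and Theorem 1 follows. ∎

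## 4. Trapezoids crossing one line

In this section, all trapezoids belong to a laminar set and satisfy c ∈ X(τ) for a fixed c. The *key* of a side is its height at x = c. By (L1), at most two sides share a key, and:

> (†) If two sides are both defined at x, their heights at x compare exactly as their keys do.

For a set U of trapezoids and a query point q, define ans(U) = (a, b, t), where:

- a is the lowest side above q;
- b is the highest side below q;
- t is the lowest top of a trapezoid containing q.

Entries may be undefined, and ties are broken arbitrarily.

### 4.1 The sample

Let S be a nonempty set of trapezoids. Partition the real line into intervals, called the *buckets* of S. Each contains 48 distinct keys of S, except the last, which contains between 1 and 48.

The *type* of a trapezoid is the pair (bucket of its bottom, bucket of its top). For each type that occurs, choose a trapezoid of that type extending farthest left and one extending farthest right. The chosen trapezoids form the *sample* Ŝ. Every bucket contains a key of Ŝ.

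A bucket holds O(1) sides. So if the sides of S are given in sorted order, the sorted sides of Ŝ can be computed in O(|S|) time.

**Lemma 4.** |Ŝ| ≤ |S|/4 + 2.

**Proof.** Number the buckets 1, …, k in order, so that k ≤ |S|/24 + 1. By (L2), there are no two types (i, j) and (i′, j′) with i < i′ < j < j′. The types with i < j are therefore the edges of an outerplanar graph on k vertices, and there are at most 2k − 2 of them. At most k types have i = j. Hence |Ŝ| ≤ 2(3k − 2) ≤ |S|/4 + 2. ∎

A side *improves* an entry of ans(U) if it is a candidate for that entry and the entry is undefined or strictly worse.

**Lemma 5.** *Let Ŝ ⊆ U. Suppose a side s of τ ∈ S improves an entry of ans(U). Then some side of τ has its key in the same bucket of S as the key of some entry of ans(U).*

**Proof.** The trapezoid τ is live. Some ρ ∈ Ŝ of the same type extends at least as far from c in the direction of q, so ρ is live too. Pair the top of τ with the top of ρ, and the bottom with the bottom. Paired sides lie in the same bucket. By (†), we may compare live sides by their keys.

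Suppose q separates a side σ of τ from its paired side σ′. If σ′ is above q, then a is defined and σ < a ≤ σ′. If σ′ is below q, then b is defined and σ′ ≤ b < σ. In either case the bucket of σ contains an entry.

Otherwise, each side of τ is above q exactly when its paired side is. The side s′ paired with s is then a candidate for the same entry as s. Since ρ ∈ U, that entry is defined and lies between s and s′. It is therefore in their bucket. ∎

### 4.2 A binary counter of samples

**Lemma 6.** *A laminar set of m trapezoids crossing x = c can be stored in O(m) space so that ans can be computed in O(log m) worst-case time. The sorted list of sides can be extracted in O(m) time. Building the structure from such a list and then making k insertions takes O(m + k log(m + k + 1)) time.*

**Proof.** *Structure.* Let h = ⌊log₂ m⌋. Partition the trapezoids arbitrarily into A₀, …, A_h, where |A_i| is 0 or 2^i according to the binary expansion of m. Define

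S_h = A_h, and S_i = A_i ∪ Ŝ_{i+1} for i < h.

Lemma 4 and downward induction give |S_i| ≤ 2^{i+1} + 3. Store the sides of each A_i and each S_i in a sorted linked list. In S_i, each side points to its bucket and to the other side of its trapezoid.

Each bucket of S_i also points to all buckets of S_{i+1} that it intersects. There are at most 50 of these, because every bucket of S_{i+1} contains a key of Ŝ_{i+1} ⊆ S_i.

Given A_i and S_{i+1}, sampling and merging produce S_i and its pointers in O(2^i) time. The whole structure therefore has size O(m) and is built from a sorted list in O(m) time. Merging A₀, A₁, … in this order recovers the sorted list in O(m) time.

*Query.* Let U_i = S₀ ∪ … ∪ S_i. For i = 0, …, h we compute ans(U_i), together with the buckets of S_i containing the keys of its entries. For i = 0 this takes constant time.

To pass from i to i + 1, follow the pointers to find the at most three buckets of S_{i+1} containing these keys. Test every trapezoid of S_{i+1} that has a side in one of them. Since Ŝ_{i+1} ⊆ U_i, Lemma 5 shows that no other trapezoid improves an entry. This yields ans(U_{i+1}) and its buckets in constant time. The last set U_h contains all the trapezoids.

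*Insertion.* Let i be the least index with A_i empty, possibly h + 1. Move the new trapezoid and A₀, …, A_{i−1} into A_i, merging them in this order. Then recompute S_i, …, S₀. This takes O(2^i) time.

Among k consecutive insertions, index i occurs at most 1 + k/2^i times. Summing over i ≤ log₂(m + k) gives the stated bound. ∎

## 5. Proof of Proposition 2

We use an interval tree. For each trapezoid τ, insert a node v into a weight-balanced search tree, with value c_v equal to the midpoint of X(τ). Equal values are allowed.

The nodes v with c_v ∈ X(τ) are consecutive in the tree's order, so one of them is an ancestor of all the others. Call it the *home* of τ. Each node v stores the trapezoids whose home it is, using Lemma 6 with c = c_v. The total space is O(N).

The node created for τ lies in the subtree of its home. Hence the number of trapezoids stored at a node is at most the size of its subtree.

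**Query.** Let τ be live. Every proper ancestor of its home has a value outside X(τ), so the search path for x(q) passes through that home. Query the O(log N) structures on this path and take the best answers. This takes O(log² N) time.

**Insertion.** Add the new leaf, which changes no existing home. Insert the trapezoid at its home, and then rebalance the tree.

Consider a rotation that lifts a node v above its parent u. The only trapezoids that change home are those at u with c_v ∈ X(τ), and they move to v. They cross both lines x = c_u and x = c_v, so by (†) their sides have the same order on both.

We therefore extract the two sorted lists, remove the moving trapezoids from the list of u, merge them into the list of v, and rebuild both structures. This takes time linear in the size of the rotated subtree.

By the weight-balanced tree bound, the sizes of all rebuilt structures sum to O(N log N). Apart from these rebuilds, the structures receive N insertions in total. By Lemma 6, the total time is O(N log N). ∎
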